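# Tracelet Hopf algebras for rewriting with cloning and merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behr and Kock constructed a Hopf algebra of tracelets for linear double-pushout rewriting in adhesive categories. We extend their theorem to double-pushout and sesqui-pushout rewriting with arbitrary rules in toposes, and with linear rules in $\mathcal M$-adhesive categories. We also strengthen its conclusions. The decomposition space exists for the full shift equivalence, and the enveloping-algebra theorem holds over $\mathbb Z$. When unions are effective, the antipode has a cancellation-free formula. Finally, tracelets form a Hopf algebra before any shift equivalence is imposed, and this Hopf algebra is free.

## 1. Previous results and what is new

The most general previous theorem I know is that of Behr and Kock [BK]. It concerns double-pushout (DPO) rewriting with linear rules, in a finitary adhesive category with strict initial object, over a field. It states that tracelets modulo shift equivalence form a symmetric monoidal decomposition space, and span a cocommutative Hopf algebra isomorphic to the enveloping algebra of the primitive tracelets. The decomposition space (§4 there) is described using shifts along trivial overlaps, whereas the Hopf algebra of §5 uses all sequentially independent shifts. That extended abstract omits the proofs.

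Related results are as follows.

* Earlier Hopf algebras cover Heisenberg–Weyl diagrams [BDSHP] and linear multigraph rewriting [BDGH]. Their antipodes are given by the general alternating formula.
* Freeness is known for particular ordered models: B-diagrams [BCL] and symmetric functions in noncommuting variables (Wolf; see [LM]).
* Associativity is known for linear DPO and sesqui-pushout (SqPO) tracelets [B], and for the composition of non-linear rules [BHK].
* Shift equivalence for linear DPO rules is described by processes [BCHKS]. For merging rules, [BCCG] shows that switches for the classical notion of independence can be non-unique, and develops a theory for left-linear DPO systems.

I know of no tracelet Hopf algebra or monoidal decomposition space for rules that clone or merge. Theorem A constructs both. Theorems B and C are, to my knowledge, new even under the hypotheses of [BK]. Section 8 checks that the Hopf algebra of [BK] is a special case of ours.

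## 2. Definitions and statements

### The category

Throughout, $(\mathbf C,\mathcal M)$ is $\mathcal M$-adhesive. This means:

* $\mathcal M$ is a class of monomorphisms containing the isomorphisms and closed under composition.
* Pullbacks and pushouts along $\mathcal M$ exist, and $\mathcal M$ is stable under both.
* Pushouts along $\mathcal M$ are van Kampen for cubes whose vertical arrows lie in $\mathcal M$. That is, if such a pushout is the bottom face and the back faces are pullbacks, then the top face is a pushout if and only if the front faces are pullbacks.

It is standard that these pushouts are also pullbacks. "Subobject" means $\mathcal M$-subobject. We assume that each object has finitely many subobjects, and that there is an initial object $0$ with every $0\to X$ in $\mathcal M$. It need not be strict.

Write $\oplus$ for the coproduct. The van Kampen property gives an order isomorphism
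$$\operatorname{Sub}X\times\operatorname{Sub}Y\cong\operatorname{Sub}(X\oplus Y),\qquad (U,V)\mapsto U\oplus V. \tag{1}$$
Preimages under $f\oplus g$ are computed componentwise.

*Unions are effective* if $U\sqcup_{U\cap V}V\to X$ lies in $\mathcal M$ for all $U,V\subseteq X$. This holds in adhesive categories, which include toposes [LS].

### Tracelets

A *rule* is any span $I\leftarrow K\to O$. A *step* is a span $X\xleftarrow{l}D\xrightarrow{r}Y$ with embeddings $I\subseteq X$, $K\subseteq D$, $O\subseteq Y$ that form two pullback squares.

A *system* consists of a set of rules, a finite group of automorphisms (*symmetries*) of each rule, and a class of allowed steps closed under isomorphisms and symmetries. It is *local* if every allowed step satisfies:

* **(L0)** $l^{-1}0=r^{-1}0=0$.
* **(L1)** If $I\subseteq U\subseteq X$, $O\subseteq V\subseteq Y$ and $l^{-1}U=r^{-1}V$, then $U\leftarrow l^{-1}U\to V$ is allowed.
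* **(L2)** $X\oplus W\leftarrow D\oplus W\to Y\oplus W$ is allowed for every $W$.

Let $E$ be a finite linearly ordered set of *events*, each labelled by a rule. A *derivation* on $E$ is a corresponding chain $X_0\leftarrow D_1\to X_1\leftarrow\cdots\to X_n$ of allowed steps. Isomorphisms of derivations are required to be the identity on the rules.

A family $U_i\subseteq X_i$ is *closed* if $l_i^{-1}U_{i-1}=r_i^{-1}U_i$ for all $i$. A closed family containing all the embedded rules is a derivation by (L1), and is called a *subderivation*. Subderivations are closed under intersection, so there is a least one, the *core*. A *tracelet* is a derivation equal to its core.

Let $\mathcal T(E)$ be the set of isomorphism classes of tracelets on $E$. So that products are finite sums, we always assume:

* **(Fin)** Each $\mathcal T(E)$ is finite.

This is implicit in [BK]. It is automatic for DPO and SqPO rewriting of finite presheaves on a finite category, such as directed multigraphs (§8).

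Write $[T]$ for the class of $T$ modulo symmetries and order-preserving renaming of events. Let $\mathcal F$ be the free abelian group on these classes.

### Standard systems

We consider two settings.

* **(Lin)** Both legs of every rule lie in $\mathcal M$. The *admissible* maps are those in $\mathcal M$.
* **(Top)** $\mathbf C$ is an elementary topos, $\mathcal M$ consists of all monomorphisms, and rules are arbitrary. All maps are admissible.

Let $f:P\to Q$ be admissible, let $A\subseteq Q$, and let $k:K=f^{-1}A\to A$ be the restriction. We call $f$ a *PO-move of shape $k$* if this square is a pushout. We call it an *FPC-move of shape $k$* if the square is a final pullback complement. This means that for each admissible $g:W\to Q$, every map $g^{-1}A\to K$ over $A$ extends uniquely to a map $W\to P$ over $Q$. The subobjects $K$ and $A$ are the *marks* of the move.

In a DPO step, both $l$ and $r$ are PO-moves. In an SqPO step [CHHK], $l$ is an FPC-move and $r$ is a PO-move. For SqPO we assume, as usual, that an FPC-move exists for each admissible $k:K\to A$ and each $A\subseteq Q$. This is automatic in a topos [DT]. In (Lin) it says that there is a largest $P\subseteq Q$ with $P\cap A\subseteq K$.

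A *standard system* allows all DPO steps, or all SqPO steps, of its rules, in one of the two settings.

A map $f:P\to Q$ *fixes* $N\subseteq P$ if $f|_N\in\mathcal M$ and $N$ is the preimage of its image. We then identify $N$ with its image. A rule *fixes* $N\subseteq K$ if both of its legs do.

Consecutive steps $a,b$ are *independent* if their overlap $O_a\cap I_b$ is fixed by both rules. For linear rules this is ordinary sequential independence, as in [BK, §5]. In general it says that the overlap is not created, deleted, cloned or merged. For merging rules this is stricter than the condition studied in [BCCG].

Independent steps have a canonical *switch* (§4), and switches generate *shift equivalence*. A *process* is a shift class of tracelets on a given set of events. Let $\mathcal H$ be the quotient of $\mathcal F$ by shift equivalence. The disjoint sum $\uplus$ and connectedness are defined in §3.

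### Results

**Theorem A.** *For every standard system, processes form a symmetric monoidal Möbius decomposition space. It makes $\mathcal H$ a graded connected cocommutative Hopf algebra over $\mathbb Z$. The connected processes span a Lie ring $\mathfrak L$, and for every commutative ring $\Bbbk$ there is an isomorphism of Hopf algebras*
$$U(\Bbbk\otimes\mathfrak L)\cong\Bbbk\otimes\mathcal H .$$

Let $\tau_1,\dots,\tau_n$ be connected processes on disjoint event sets $E_i$. A *gluing* is a process $\gamma$ on $\bigsqcup E_i$ having a representative in which each $E_i$ is a consecutive segment whose core represents $\tau_i$.

A gluing has a *contact graph* on $\{1,\dots,n\}$. There is an edge $ij$ when an event of $E_i$ has nonzero overlap with an event of $E_j$. That edge is directed $i\to j$ when some event of $E_i$ precedes, and is not independent of, some event of $E_j$. (Overlaps of non-consecutive events are defined in §5.) Let $\chi_\gamma(t)$ count the proper colourings $c$ by $\{1,\dots,t\}$ that satisfy $c(i)<c(j)$ whenever $i\to j$.

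**Theorem B.** *Suppose also that unions are effective. For every $t\in\mathbb Z$, the $t$-th convolution power $\Psi_t$ of the identity of $\mathcal H$ satisfies*
$$\Psi_t[\tau_1\uplus\dots\uplus\tau_n]=\sum_{\gamma}\chi_\gamma(t)\,[\gamma],$$
*where $\gamma$ runs over the gluings. In particular, the antipode is*
$$\mathsf S[\tau_1\uplus\dots\uplus\tau_n]=(-1)^n\sum_\gamma a(\gamma)\,[\gamma],$$
*where $a(\gamma)\ge1$ counts the acyclic orientations of the contact graph that extend its directed edges. Without effective unions, both signs can occur in the antipode of a basis element.*

**Theorem C.** *For every local system, $\mathcal F$ is a graded connected cocommutative Hopf algebra over $\mathbb Z$. It is freely generated, as an associative algebra, by explicit primitive elements. Hence it is the enveloping algebra of a free Lie ring. Standard systems are local, and for them $\mathcal F\to\mathcal H$ is a surjection of Hopf algebras.*

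Theorem C also covers connected negative application conditions that are invariant under the symmetries. Such a condition forbids extending a match along $I\subseteq B$, where no proper summand of $B$ contains $I$. It is inherited by subobjects, and by (1) it survives adding a summand $W$.

## 3. The free Hopf algebra

In this section the system is any local system.

For an interval $J\subseteq E$, let $T|_J$ be the core of the segment of $T$ indexed by $J$. A subderivation has the same core as the whole derivation. Hence
$$(T|_J)|_{J'}=T|_{J'}\qquad\text{for intervals } J'\subseteq J. \tag{2}$$

Let $E=S\sqcup S'$, with the parts interleaved in any way, and let $d,d'$ be derivations on $S,S'$. Pad each with identity spans at the events of the other, and take the coproduct. By (L2) this is a derivation $d\uplus d'$ on $E$. We say that $S$ *splits* a tracelet $T$ if $T\cong A\uplus B$ for tracelets $A$ on $S$ and $B$ on $E\setminus S$.

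**Lemma 1.**

(a) *Taking cores commutes with $\uplus$. In particular, sums of tracelets are tracelets, and $(A\uplus B)|_J=A|_{J\cap S}\uplus B|_{J\setminus S}$.*

(b) *If $S$ splits $T$, the summand on $S$ is determined by $T$ and $S$. We denote it $T_S$.*

(c) *The splitting sets form a Boolean algebra. If $S$ splits $T$, the splitting sets of $T_S$ are the splitting sets $R\subseteq S$ of $T$, and $(T_S)_R=T_R$.*

*Proof.* By (1), a closed family in a sum is a pair of closed families in the summands. This proves (a). Together with (L0), it shows that the padded $A$ is the least closed family in $T$ containing the rules of the events in $S$. This proves (b).

For (c), suppose $S$ and $R$ both split $T$. Intersect the two closed families of the first splitting with the two of the second. By (1), $T$ is the coproduct of the four resulting closed families.

Consider an event in $S\cap R$. Its rule lies in the family belonging to $S\cap R$. Its step restricts to a span of isomorphisms on each of the other three families, since each lies in a summand on which that step is an identity. The same holds for the other three blocks of events.

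By (L1) and (a), $T$ is therefore a sum of four tracelets, on $S\cap R$, $S\setminus R$, $R\setminus S$ and the remaining events. Now (c) follows from (b) and the associativity and symmetry of coproducts. ∎

The atoms of this Boolean algebra are the *components* of $T$. Let $c(T)$ be their number. We call $T$ *connected* if $c(T)=1$; these are the primitive tracelets of [BK].

For $T\in\mathcal T(E)$ and $T'\in\mathcal T(E')$, let $EE'$ be the concatenated order. Define
$$[T]*[T']=\sum_{\substack{G\in\mathcal T(EE')\\ G|_E=T,\ G|_{E'}=T'}}[G],\qquad
\Delta[T]=\sum_{S\text{ splits }T}[T_S]\otimes[T_{E\setminus S}]. \tag{3}$$
These are well defined, because restrictions and sums are equivariant under symmetries. The unit is the empty tracelet, and the counit $\varepsilon$ takes its coefficient.

**The Hopf axioms.** By (2), either bracketing of a triple product is the sum over all tracelets with the three prescribed restrictions. So $*$ is associative. Lemma 1(c) gives coassociativity, and cocommutativity is clear.

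The terms of $\Delta([T]*[T'])$ are indexed by pairs $(G,S)$. By Lemma 1(b), these correspond to triples $(S,A,B)$ such that $A\uplus B$ restricts to $T$ and $T'$. By Lemma 1(a,b), this condition says precisely that:

* $S\cap E$ splits $T$, and $S\cap E'$ splits $T'$;
* $A$ indexes a term of $[T_{S\cap E}]*[T'_{S\cap E'}]$;
* $B$ indexes a term of $[T_{E\setminus S}]*[T'_{E'\setminus S}]$.

Hence $\Delta$ is multiplicative. The bialgebra is connected for the grading by $|E|$, so it has an antipode $\mathsf S$.

**Freeness.** Write $T\cdot T'$ for $T\uplus T'$ in the order $EE'$. By Lemma 1(a), each component of a term $G$ in (3) is a union of components of $T$ and $T'$. If $c(G)=c(T)+c(T')$, then $E$ splits $G$, so $G=T\cdot T'$. Thus
$$[T]*[T']=[T\cdot T']+(\text{terms with fewer components}). \tag{4}$$

Call a nonempty tracelet *atomic* if no proper nonempty initial segment splits it. Cutting at all splitting initial segments writes every tracelet uniquely as a $\cdot$-product of atomic ones. By (4) and induction on $c$, the $*$-monomials in atomic classes form a $\mathbb Z$-basis of $\mathcal F$.

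To obtain primitive generators we adapt an idea from [LM]. For atomic $T$ with first event $e$, put
$$p(T)=\sum_{S\text{ splits }T,\ e\in S}[T_S]*\mathsf S[T_{E\setminus S}].$$
By cocommutativity, $\mathsf S$ is a coalgebra map. Hence
$$\Delta p(T)=\sum\big([T_{S_1}]*\mathsf S[T_{S_3}]\big)\otimes\big([T_{S_2}]*\mathsf S[T_{S_4}]\big),$$
summed over decompositions of $E$ into four splitting sets with $e\in S_1\cup S_2$.

If $e\in S_1$, fix $S_1,S_3$ and sum over $S_2,S_4$. The antipode axiom makes this sum zero unless $S_2\cup S_4=\emptyset$. These terms therefore total $p(T)\otimes1$. The terms with $e\in S_2$ likewise total $1\otimes p(T)$.

Finally, $p(T)-[T]$ is a combination of monomials of length at least two and degree $|E|$. Length is bounded by degree, so the substitution $[T]\mapsto p(T)$ is a unitriangular automorphism in each degree. The $p(T)$ are therefore free generators.

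This proves Theorem C except for its last sentence, which is proved in §4 and §6.

## 4. Switching independent steps

From now on the system is standard. We use three facts about moves.

* **(M1)** A PO-move exists for each shape $k$ and each $K\subseteq P$. In the SqPO case, an FPC-move exists for each $k$ and each $A\subseteq Q$. Both are unique up to unique isomorphism.
* **(M2)** The pullback of a move along an admissible map is a move of the same kind, with the pulled-back shape. A move with invertible shape is invertible.
* **(M3)** For a PO-move, taking preimages is a bijection from the subobjects of $Q$ containing $A$ to the subobjects of $P$ containing $K$.

For PO-moves, (M2) follows from the van Kampen property, which in a topos holds for arbitrary vertical maps [LS]. For FPC-moves it follows directly from the universal property.

In (M3), injectivity follows from (M2). For surjectivity, let $K\subseteq U\subseteq P$. The map $U\sqcup_KA\to Q$ is a pushout of $U\subseteq P$. So it lies in $\mathcal M$, and its preimage is $U$.

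Standard systems are local. Indeed, (L0) holds because the legs are monic or $0$ is strict, and (L1) follows from (M2). Condition (L2) is clear for PO-moves. For FPC-moves it holds because an admissible map into $X\oplus W$ is a coproduct of maps into $X$ and $W$, by (1) or by extensivity of toposes.

**Lemma 2.** *Let $f:P\to Q$ be a move of shape $k:K\to A$.*

(a) *If $V\subseteq Q$ and $k$ is invertible over $V\cap A$, then $f$ is invertible over $V$.*

(b) *If $W\subseteq P$ and $k$ fixes $N=W\cap K$, then $f$ fixes $W$, and the image of $W$ meets $A$ in $N$.*

*Proof.* Part (a) is (M2). For (b), pull back along $W\to Q$. The new shape $N\times_AK\to N$ is invertible. So $W\times_QP\to W$ is invertible, with inverse the diagonal. Hence $W\to Q$ is monic, so lies in $\mathcal M$ in either setting, and its preimage is $W$. Also $W\times_QA=W\cap K=N$. ∎

Let $k_i:K_i\to A_i$, for $i=1,2$, fix a common subobject $N$. A *tile* is a pullback square
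$$\begin{array}{ccc}P&\to&P_2\\ \downarrow&&\downarrow\\ P_1&\to&Q\end{array}$$
with the following properties.

* The horizontal maps are moves of shape $k_1$, both of the same kind. The vertical maps are moves of shape $k_2$, both of the same kind.
* At each corner, the two marks meet in $N$.
* The horizontal maps fix the marks of the vertical moves and restrict to the identity on them, and vice versa.

**Lemma 3.** *Suppose two moves of shapes $k_1,k_2$ share an object in which their marks meet in $N$. They extend to a tile, uniquely up to unique isomorphism, in each of these cases:*

(i) *they have a common target;*

(ii) *they are composable and the first is an FPC-move;*

(iii) *they have a common source and at least one is a PO-move;*

(iv) *they are composable and both are PO-moves.*

*Proof.* (i) By Lemma 2(a), each move is invertible over the mark of the other. Take the pullback and apply (M2).

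(ii) Let the moves be $P\to P_1\to Q$. By Lemma 2(b), the second fixes $A_2$, and $A_1\cap A_2=N$ in $Q$. Form the FPC-move $P_2\to Q$ at $A_2$ and apply (i). The resulting move into $P_1$ is the given one by (M1).

(iii) Say $P\to P_2$ is a PO-move. By Lemma 2(b), $P\to P_1$ fixes $K_1$. Form the PO-move $P_1\to Q$ at $K_1$. If $P\to P_1$ is an FPC-move, apply (ii); the resulting top move is the given one by (M1).

Otherwise both are PO-moves, and $Q=P_1\sqcup_{K_1}A_1=P_2\sqcup_{K_2}A_2$. Consider the cube from the pushout $(K_1,A_1,P,P_2)$ to the pushout $(K_1,A_1,P_1,Q)$. Its vertical maps are admissible. Its back faces are pullbacks, because $K_1$ is fixed. So its front faces are pullbacks. Thus $P=P_1\times_QP_2$, and $P_2\to Q$ fixes $A_1$. By symmetry, $P_1\to Q$ fixes $A_2$.

(iv) Let the moves be $P\to P_1\to Q$. Lift $K_1\subseteq P_1$ to $P$ by Lemma 2(a). Form the PO-move $P\to P_2$ there, and apply (iii) and (M1).

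In each case every choice is forced by a universal property, which gives uniqueness. ∎

Let $a,b$ be independent consecutive steps. Place them as the top row and right column of the *grid*
$$\begin{array}{ccccc}
X&\leftarrow&D_a&\to&Y\\
\uparrow&&\uparrow&&\uparrow\\
D_b'&\leftarrow&D&\to&D_b\\
\downarrow&&\downarrow&&\downarrow\\
Y'&\leftarrow&D_a'&\to&Z
\end{array}$$
Fill it with four tiles:

1. at $Y$, by (i);
2. at $X$, by (ii) for SqPO or by (iv) for DPO;
3. at $Z$, by (iv);
4. at $Y'$, by (iii).

Every row is a step with the rule of $a$, and every column is a step with the rule of $b$. The *switch* is the left column followed by the bottom row.

The switched steps are independent, with the same overlap. By uniqueness, their grid is the transposed grid, so switching is an involution. The tiles at $Y$ and $Y'$ are pullbacks, so both routes have the same composite span $X\leftarrow D\to Z$.

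**Lemma 4.**

(a) *A switch induces an inclusion-preserving bijection of subderivations, and corresponding subderivations are switches of each other. Hence switching preserves tracelets, and commutes with $|_J$ when $J$ contains both events.*

(b) *In $A\uplus B$, consecutive events from different summands are independent, and switching them only changes the interleaving. Consecutive events of $A$ are independent exactly when they are so in $A$, and their switch is computed in $A$.*

*Proof.* (a) Let $U_X,U_Y,U_Z$ belong to a subderivation. They contain all the marks at their corners, and have a common preimage $U_D\subseteq D$.

By (M3), there is a unique $U_{Y'}\supseteq O_b$ having the same preimage in $D_b'$ as $U_X$. It contains $I_a$. The preimages of $U_{Y'}$ and $U_Z$ in $D_a'$ both contain $O_b$, and both pull back to $U_D$. So they agree by (M3).

Replacing $U_Y$ by $U_{Y'}$ thus gives a subderivation of the switch. By (M2), the restricted diagram is again a grid. The construction is monotone, and the symmetric construction is its inverse.

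(b) For events in different summands the overlap is $0$. The grid consists of the nine coproducts of an object of one span with an object of the other. For events of $A$, add the current state of $B$ to every object of their grid in $A$. In both cases the squares are pullbacks, by (1) or extensivity. ∎

## 5. The causal order

For linear DPO rules in adhesive categories, compare this section with [BCHKS] and [KLW]. The usual process construction embeds all states in one colimit. That is unavailable when rules clone or merge, so we argue with grids instead.

Let $e$ precede $f$ in a derivation. Pull back the composite span of the intervening steps along $O_e$ and $I_f$. This gives their *overlap*
$$O_e\leftarrow N_{ef}\to I_f .$$
Call $e,f$ *independent* if these maps identify $N_{ef}$ with a subobject fixed by both rules. For consecutive events this is the earlier definition. Overlaps are unchanged on passing to a subderivation, because subderivations are closed and contain the rules.

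**Lemma 5.** *Switches preserve all overlaps, and preserve independence.*

*Proof.* Switching two events between $e$ and $f$ preserves the composite span.

Suppose $e=a$ is switched with its successor $b\ne f$. The grid shows that $O_a\times_YD_b=O_a$, and that the induced map $O_a\to Z$ is the new embedding of $O_a$. So the overlap span is unchanged. A switch of $e$ with its predecessor is the inverse of this case. Switches involving $f$ but not $e$ are symmetric.

A switch of $e$ with $f$ was treated in §4. Other switches do not affect the diagram defining $N_{ef}$. ∎

**Lemma 6.** *Suppose the events of a derivation are pairwise independent. Two sequences of switches that produce the same order give isomorphic derivations, by an isomorphism that is the identity on the first and last states.*

*Proof.* Let $X\leftarrow D\to Z$ be the composite span. Each event $e$ can be moved to the front or to the end. So the right leg of the composite of the earlier steps is invertible over $I_e$. Likewise, the left leg of the composite of the later steps is invertible over $O_e$.

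This gives canonical maps $I_e\to X$, $K_e\to D$ and $O_e\to Z$. Call the composite span with these maps the *summary*.

A switch preserves the composite span. It preserves the maps belonging to an uninvolved event, because the earlier and later composites are unchanged. It preserves those belonging to an involved event, because they are the marks of the grid. It therefore suffices to prove that the summary and the order determine the derivation canonically.

We use induction on the length, the empty case being trivial. Let $X\leftarrow D_1\to X_1$ be the first step, with event $a$. Let $X_1\leftarrow D'\to Z$ be the composite of the remaining steps, so that $D=D_1\times_{X_1}D'$. For $e\ne a$, both legs of the first step are invertible over $I_e$. Also, $D'\to X_1$ is invertible over $O_a$.

We first recover $D\to D_1\to X$ from the summary.

* **SqPO.** The map $D_1\to X$ is the FPC-move at $I_a$. The preimage of $I_a$ in $D$ is $K_a$, so the universal property determines $D\to D_1$.
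* **DPO.** Inductively, $D'\to X_1$ is a composite of PO-moves of shapes $K_e\to I_e$, one for each $e\neq a$, compatible with the maps in its summary. Pull these moves back along $D_1\to X_1$, which is invertible over each $I_e$. By (M2), $D_1$ is obtained from $D$ by attaching each $I_e$ along $K_e$. This determines $D\to D_1\to X$. It also proves the inductive assertion for $D\to X$.

In both cases, $I_e\to D_1$ is the unique lift of $I_e\to X$.

Next, $X_1=D_1\sqcup_{K_a}O_a$, and (M2) gives $D'=D\sqcup_{K_a}O_a$. These pushouts determine $X_1\leftarrow D'\to Z$. The remaining events have the maps $I_e\to D_1\to X_1$, $K_e\to D\to D'$ and $O_e\to Z$. We have recovered the first step and the summary of the rest, so induction applies. ∎

Define the *causal order* as the partial order generated by the pairs "$e$ precedes $f$ and they are not independent". By Lemma 5 it is invariant under switches.

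**Proposition 7.** *The orders occurring in a shift class are exactly the linear extensions of its causal order. Each is realised by exactly one derivation, up to isomorphism.*

*Proof.* Every order that occurs is a linear extension. Consecutive events are incomparable exactly when they are independent.

Fix a linear extension $\lambda$, and orient each switch so that it decreases the number of inversions relative to $\lambda$. This reduction terminates. Every inverted pair is incomparable, so the irreducible derivations are exactly those with order $\lambda$.

Reductions at disjoint pairs of positions commute. Two overlapping reductions involve consecutive events $a,b,c$ that are pairwise inverted, hence pairwise independent. Both can be continued to the order $c,b,a$. The results agree by Lemma 6, applied to this three-step segment.

The reduction is thus terminating and locally confluent. By Newman's lemma, each shift class has exactly one irreducible element. ∎

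When unions are effective, subobject lattices are Heyting algebras, and preimages along admissible maps preserve $\cup$ and $\Rightarrow$. This is standard for toposes. In (Lin), stability of pushouts makes the finite lattices distributive, and preimages are just intersections.

Say that a step *carries* $U\subseteq X$ to $V\subseteq Y$ if $l^{-1}U=r^{-1}V$ and this object maps isomorphically onto both.

**Lemma 8.** *Let an event $a$ be followed by a segment $w$ whose events are all independent of $a$. Let $w'$ be the segment obtained by moving $a$ past $w$. Then $w$ and $w'$ have isomorphic cores.*

*Suppose also that unions are effective and that $N_{af}=0$ for all $f$ in $w$. Then the core of $w$ starts at a subobject disjoint from $O_a$. The original step $a$ carries the first state of the core of $w'$ to this subobject.*

*Proof.* Stack the grids vertically. Their three columns are derivations $w'\leftarrow w''\to w$, and all connecting squares are pullbacks. In (Lin), $w''$ is therefore a subderivation of both $w$ and $w'$, and the first claim follows.

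Now assume that unions are effective, which covers (Top). Put $N=\bigcup_fN_{af}\subseteq K_a$. The rule of $a$ fixes $N$. In (Lin) this is automatic. In a topos, a map invertible over several subobjects is invertible over their union.

The marks $I_a,K_a,O_a$ and their subobject $N$ form closed families in the respective columns. Hence so do
$$(I_a\Rightarrow N),\qquad (K_a\Rightarrow N),\qquad (O_a\Rightarrow N).$$
These families contain the rule of each $f$, because its marks meet those of $a$ in $N_{af}\subseteq N$. So they are subderivations.

The middle family is the preimage of each outer one, and maps isomorphically onto it by Lemma 2(a). Thus $w$ and $w'$ have isomorphic subderivations, and hence isomorphic cores. The case $N=0$ gives the second claim. ∎

## 6. Proof of Theorem A

**Restriction.** Let $\tau$ be a process, and let $J$ be a convex subset of its causal order. Choose a linear extension in which $J$ is an interval, and let $T$ be the corresponding tracelet. Define $\tau|_J$ to be the process of $T|_J$.

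This does not depend on the choice. We may assume $J\neq\emptyset$. Given two choices, first make the orders inside $J$ agree, by switches inside $J$. Then contract $J$ to a point. Any two linear extensions of the contracted order are connected by transpositions of adjacent incomparable elements. So three operations suffice:

* switches inside $J$, which commute with restriction by Lemma 4(a);
* switches outside $J$, which leave the segment unchanged;
* moving one event across all of $J$, which preserves the core by Lemma 8.

By Lemma 4(a) and Proposition 7, the causal order of $\tau|_J$ is the induced order. Nested convex sets can be made intervals simultaneously, so (2) shows that restriction is transitive.

**Sums.** By Lemma 4(b), $\uplus$ is well defined, associative and commutative on processes. The causal order of a sum is the disjoint union of the two orders. Splitting sets, and the processes of the summands, depend only on the process. By Lemma 1(a), sums commute with restriction.

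**The decomposition space.** We use the construction of [GKT2] for directed restriction species. Let $\mathbf Z_k$ be the groupoid of processes equipped with an order-preserving map from their events to $\{1,\dots,k\}$. Its fibres are called *layers*. A morphism is a bijection of events preserving rules and layers, together with a symmetry at each event, carrying one process to the other.

Inner faces join adjacent layers. Outer faces discard the first or last layer by restriction. Degeneracies insert empty layers. Transitivity of restriction gives the simplicial identities.

The decomposition-space axioms say that the squares in which an inner face or a degeneracy commutes with discarding a different, outer layer are homotopy pullbacks [GKT1]. We check this on fibres.

The fibre of an inner face is the set of down-sets of one layer. The fibre of a degeneracy is a point if one specified layer is empty, and is empty otherwise. Neither changes when another layer is discarded. So $\mathbf Z$ is a decomposition space.

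These fibres are finite, automorphism groups are finite, and the number of nonempty layers is at most the number of events. Also $\mathbf Z_0\to\mathbf Z_1$ is the inclusion of the empty process. Hence $\mathbf Z$ is complete, locally finite and of locally finite length, that is, Möbius.

A layering of a sum is a pair of layerings of its summands. So $\uplus$ is cartesian on inner faces and degeneracies, as is the unit. This makes $\mathbf Z$ a symmetric monoidal decomposition space.

**The Hopf algebra.** The incidence product is defined by the span $\mathbf Z_1\times\mathbf Z_1\leftarrow\mathbf Z_2\to\mathbf Z_1$. The fibre over $(\tau,\tau')$ is the set of processes on $E\sqcup E'$ in which $E$ is a down-set and whose two restrictions are $\tau,\tau'$.

Choose representatives $T,T'$. By Proposition 7, each such process has exactly one representative $G$ with order $EE'$, and this $G$ restricts to $T$ and $T'$. The fibre is therefore in bijection with the index set of the product in (3).

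Likewise, the fibre of $\uplus$ over $\tau$ is its set of splitting sets, which gives the coproduct in (3). Thus $\mathcal F\to\mathcal H$ preserves both operations, and $\mathcal H$ is a quotient Hopf algebra. This also completes the proof of Theorem C.

**The enveloping algebra.** By Lemma 1(c), the basis of $\mathcal H$ is the free commutative monoid, under $\uplus$, on the connected classes.

For connected $\tau,\tau'$, equation (4) gives $[\tau]*[\tau']-[\tau\uplus\tau']\in\mathfrak L$. Since $\uplus$ is commutative, $\mathfrak L$ is closed under commutators. Its elements are primitive. We therefore have a Hopf map $U(\Bbbk\otimes\mathfrak L)\to\Bbbk\otimes\mathcal H$.

Order the connected classes totally. The ordered monomials in them span $U(\Bbbk\otimes\mathfrak L)$. By (4), their images are
$$[\tau_1]*\dots*[\tau_n]=[\tau_1\uplus\dots\uplus\tau_n]+(\text{terms with fewer components}).$$
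These images form a basis of $\Bbbk\otimes\mathcal H$ by unitriangularity. Hence the map is an isomorphism. ∎

## 7. Proof of Theorem B

**Lemma 9.** *Assume that unions are effective. A set $S$ splits a process if and only if every event in $S$ has zero overlap with every event outside $S$.*

*Proof.* In a sum, the summands are disjoint closed families. So an overlap between events of different summands has an admissible map to $0$, and is therefore $0$.

Conversely, suppose these overlaps vanish. By Proposition 7 there is a representative $T=vw$ in which the segment $v$ consists of the events of $S$. In the state between the two segments, let $V$ be the last state of the core of $v$, and let $W$ be the first state of the core of $w$.

Move the events of $v$ across $w$ one at a time, starting with the last. By Lemma 8, $W$ is carried backwards through every step of $v$ without meeting its rule. The pseudocomplements $(W\Rightarrow0)$ of these copies form a subderivation of $v$. So all copies of $W$ are disjoint from the core of $v$. In particular, $V\cap W=0$.

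Next, $V$ is carried forwards through $w$ and stays disjoint from its core. Indeed, if a copy of $V$ is disjoint from the core at one state, then it misses the input of the next rule. It is therefore carried by that step, by Lemma 2. The new copy is disjoint from the core because the core is closed.

Along $v$, take the union of the core with the copies of $W$. Along $w$, take the union of the core with the copies of $V$. This is a subderivation of $T$. Disjoint effective unions are coproducts, so it is isomorphic to $\operatorname{core}(v)\uplus\operatorname{core}(w)$. It is all of $T$, since $T$ is a tracelet. ∎

Let $\tau=\tau_1\uplus\dots\uplus\tau_n$ and $t\ge1$. For $B\subseteq\{1,\dots,n\}$, write $\tau_B=\biguplus_{i\in B}\tau_i$. Then
$$\Psi_t[\tau]=\sum_{c:\{1,\dots,n\}\to\{1,\dots,t\}}[\tau_{c^{-1}(1)}]*\dots*[\tau_{c^{-1}(t)}].$$
By §6, this is the sum of $[\gamma]$ over all pairs $(c,\gamma)$ satisfying two conditions:

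1. Placing $E_i$ in layer $c(i)$ preserves the causal order of $\gamma$.
2. The restriction of $\gamma$ to layer $j$ is $\tau_{c^{-1}(j)}$, for every $j$.

Every such $\gamma$ is a gluing: list the layers in order, and list the sets $E_i$ consecutively within each layer.

Now fix a gluing $\gamma$. Condition 1 says that $c(i)\le c(j)$ whenever $i\to j$. Given this, condition 2 says that each $E_i$ splits its layer, since we already know $\gamma|_{E_i}=\tau_i$. Restriction preserves overlaps. So by Lemma 9, condition 2 says that no edge of the contact graph has both ends in one layer.

There are therefore exactly $\chi_\gamma(t)$ choices of $c$. This proves the first formula for $t\ge1$.

Each colouring determines an acyclic orientation extending the directed edges. Hence $\chi_\gamma$ is the sum of the strict order polynomials of these orientations. It is the strong chromatic polynomial of a mixed graph; see [BBP], and [F] for its role in the Hopf algebra of mixed graphs. On the other side,
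$$\Psi_t[\tau]=\sum_{k\le n}\binom tk(\mathrm{id}-1\varepsilon)^{*k}[\tau]\qquad(t\in\mathbb Z). \tag{5}$$
Both sides of the first formula are thus polynomial in $t$, so it holds for all integers $t$.

Stanley's reciprocity theorem [St] says that the strict and weak order polynomials of an $n$-element poset satisfy $\bar\Omega(-t)=(-1)^n\Omega(t)$. Since $\Omega(1)=1$, we get $\chi_\gamma(-1)=(-1)^na(\gamma)$. The order of the segments in a representative of $\gamma$ supplies one suitable orientation, so $a(\gamma)\ge1$. As $\mathsf S=\Psi_{-1}$, the antipode formula follows.

**Effective unions cannot be dropped.** Take finite sets with a ternary relation, and let $\mathcal M$ be the induced embeddings. This category is $\mathcal M$-adhesive. The van Kampen condition reduces to that for sets, because a pushout carries the union of the images of the two relations.

Use the single identity rule on one point with empty relation. Let $\tau$ be the sum of four one-step processes. Let $\gamma$ consist of four events matching four distinct points, with every triple of distinct points related.

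A restriction of $\gamma$ is a sum of one-step processes exactly when it has at most two events. By (5), the coefficient of $[\gamma]$ in $\mathsf S[\tau]$ is the signed number of ordered partitions of four elements into blocks of size at most two. This is
$$24-36+6=-6.$$
The coefficient of $[\tau]$ is $24-36+14-1=1$. ∎

## 8. Comparison with Behr–Kock, and finiteness

### Recovering their Hopf algebra

Take an adhesive category as in [BK], with DPO steps. Use one representative of each nontrivial linear rule, with all its automorphisms. The trivial rule is omitted because [BK] identifies it with the unit.

Cut a derivation $G$ at a state $Y$ into two segments with cores $T,T'$. Let $V,W\subseteq Y$ be the last state of $T$ and the first state of $T'$. Applying (M3) step by step shows that subderivations of $G$ correspond to subobjects of $Y$ containing $V$ and $W$. So $G$ is a tracelet exactly when
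$$Y=V\cup W=V\sqcup_{V\cap W}W .$$

The squares between each core and its segment are pushouts, by pushout cancellation. Thus a tracelet $G$ is precisely the composite, in the sense of [BK], of $T$ and $T'$ along the overlap $V\cap W$. Conversely, each such composite has $T,T'$ as the cores of its segments, because pushouts along monomorphisms are pullbacks. By induction, the two notions of tracelet agree.

Tracelets here have no nontrivial automorphisms fixing the rules. By induction, such an automorphism is the identity on $T$ and $T'$, hence on $Y$, and hence on each successive step. So admissible overlaps, up to isomorphism of spans, correspond bijectively to the terms of (3).

Our $T*T'$ is therefore their $T'\diamond T$, and the coproducts agree by definition. The finiteness of their sums gives (Fin). It also gives finite automorphism groups, by considering the full overlaps of an identity rule with itself.

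Their shift relation exchanges two consecutive blocks whose overlap is preserved by both. It must be allowed anywhere within a tracelet for the product to descend. For single steps it is our switch. For longer blocks, every overlap between an event of one block and an event of the other is then fixed by both rules, so we can stack grids. In the resulting rectangle, the two cores have the same intersection at every node. The block exchange is therefore a sequence of our switches.

Hence, over a field and with the order of factors reversed, $\mathcal H$ is the Hopf algebra of [BK, §5].

### Finiteness for presheaves

Consider a standard system on finite presheaves over a finite category, and fix a word of $n$ rules. Given a derivation, form the graph whose vertices are the elements of all $X_i$ and $D_i$. Join each $x\in D_i$ to $l_i(x)$ and $r_i(x)$.

Degrees are bounded in terms of the word. For a PO-move, nontrivial fibres occur only over the mark. For an FPC-move, the fibre over an element $x$, viewed as a map from a representable presheaf, is the set of maps $x^{-1}I\to K$ over $I$.

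Delete the edges from $x$ to $r_i(x)$ for $x\in K_i$. Each vertex now has at most one neighbour to its left. What remains is a forest of bounded degree and depth at most $2n$.

Every deleted edge has both ends in a rule. So the components of the original graph that meet the rules have bounded total size. Their union is a subderivation. Tracelets with the given word therefore have bounded size, which proves (Fin).
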